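\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{subsection}
\newtheorem{theor}{Theorem}[section]
\newtheorem{corol}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Dimer spaces and faces of polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dimer labelings of a finite graph form a space which, by a theorem of
Turaev, is a nonpositively curved cubed complex. We give a short proof of this
theorem. The space is a union of faces of a convex polytope, these faces are
cubes, and Gromov's link condition comes down to counting the edges at one
vertex of the graph. We also give short proofs, independent of curvature, of
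Turaev's presentation of the dimer group and of his embedding of this group in a
right-angled Artin group. All the arguments apply to hypergraphs.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finite graph, with multiple edges allowed and loops excluded.
A set of edges containing exactly one edge at each vertex of $\Gamma$ is called
a {\it dimer covering}. A {\it dimer labeling} is a non-negative real function
on the edges whose values at each vertex add up to $1$, at most two of them
being positive. These functions form a subspace $L=L(\Gamma)$ of $\RR^E$, where
$E$ is the set of edges. We identify subsets of $E$ with their characteristic
functions, so that the set $\D$ of dimer coverings lies in $L$.

The space $L$ was introduced by Turaev \cite{Tu1}; see also \cite{Tu2}. His main
theorem says that $L$ is a nonpositively curved cubed complex and that the dimer
coverings, if there are any, are the $0$-cubes of one component $L_0$, the {\it
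dimer space}. The remaining components are dimer spaces of subgraphs. In
particular, each component has a CAT(0) universal covering. Turaev also embeds
the {\it dimer group} $\pi_1(L_0)$ in a finitely generated right-angled Artin
group and presents it by generators and relations. We give new proofs of all
these statements (Theorems \ref{npc}, \ref{components}, \ref{artin}, and
\ref{presentation}). His axiomatic theory of gliding systems and his maps to
braid groups are neither used nor reproved here.

The proof in \cite{Tu1} glues an abstract complex out of cubes indexed by
families of disjoint even cycles and studies its links. It then maps this
complex to $L$, proves that the map is injective, finds the image, and treats
the other components by deleting odd cycles. Once such a complex has been built,
its links can be checked quickly, as in the work of Abrams, Ghrist, and Peterson
on state complexes \cite{AG}, \cite{GP}, or of Wang and Kang on facial cycles
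\cite[Section 4]{WK}. This leaves in place the construction of the complex and
its comparison with $L$.

Our proof needs neither step. Dropping the words ``at most two'' from the
definition of $L$, we get a convex polytope $P$, and $L$ is a union of faces of
$P$. So $L$ comes with embedded cells meeting along common faces. These cells
are cubes because, in an equation with two unknowns, either unknown determines
the other. The links are flag because a violation of the condition ``at most
two'' involves three edges, and the base point of the link supplies one of them.
The argument treats all components at once and does not mention cycles or
parity. Cycles enter afterwards, when we list the cubes.

Several ingredients are known. The polytope $P$ is the fractional perfect
matching polytope, and Lemma \ref{factors} is a variant of the description of
its extreme points going back to Balinski \cite{Ba}. Product decompositions of
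faces are classical for doubly stochastic matrices \cite{BG}, and the cubes
spanned by pairs of matchings were used by Mihail \cite{Mi}; see also \cite{Vo}.
Our proof of the embedding theorem replaces the appeal in \cite{Tu1} to local
isometries \cite{CW} by a permutation action. This is van der Waerden's trick
\cite{vdW}, in a form related to the canonical completion of Haglund and Wise
\cite{HW}. The simplicial complex from which we read off the presentation is the
thickening of $L_0$ in the sense of Osajda \cite{Os}. What appears to be new is
the derivation of Turaev's theorem from the face structure of $P$.

Section \ref{space} deals with the dimer space and Section \ref{group} with the
dimer group. Section \ref{extension} covers hypergraphs and infinite graphs.

\section{The dimer space}\label{space}

\subsection{Cubed complexes}\label{cubed}
Put $I=[0,1]$. A {\it cubed complex} is a CW-complex made of unit cubes $I^k$
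attached by isometries of faces. Suppose that its cubes are embedded and that
any two of them are disjoint or meet in a common face. Then the {\it link} of a
$0$-cube $a$ is a simplicial complex: its vertices are the $1$-cubes containing
$a$, and several of them span a simplex when they lie in one cube. A cubed
complex is {\it nonpositively curved} if all links are simplicial and {\it
flag}, that is, pairwise adjacent vertices always span a simplex. By Gromov's
criterion and the Cartan--Hadamard theorem \cite[II.5.20, II.4.1]{BH}, a finite
connected nonpositively curved cubed complex has a CAT(0), hence contractible,
universal covering.

\subsection{The polytope $P$}\label{polytope}
Let $P\subset I^E$ be the convex polytope of all $\ell:E\to[0,\infty)$ such that
\begin{equation}\label{eq}
\sum_{e \text{ incident to } v}\ell(e)=1\qquad\text{for each vertex $v$ of $\Gamma$.}
\end{equation}
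Write $\supp\ell=\{e\,\vert\,\ell(e)>0\}$. The faces of a polytope are obtained
by turning some defining inequalities into equalities. Thus the non-empty faces
of $P$ are the non-empty sets of the form
$$P_H=\{\ell\in P\,\vert\,\supp\ell\subset H\},\qquad H\subset E.$$
For a non-empty face $F$, let $\supp F$ be the union of the supports of its
points. Then $F=P_{\supp F}$, and by convexity $\supp F$ is the support of some
point of $F$.

Call $H\subset E$ {\it thin} if it has at most two edges at each vertex of
$\Gamma$. By definition, $L$ consists of the points of $P$ with thin support.
Hence $L$ is the union of the faces $P_H$ with thin $H$, and a non-empty face
lies in $L$ exactly when its support is thin.

Two edges are {\it neighbors} if they share a vertex. This relation on a set
$H\subset E$ generates an equivalence relation, whose classes are the {\it
components} of $H$.

\begin{lemma}\label{cube}
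If $H$ is thin and $P_H\neq\emptyset$, then $P_H$ is affinely isomorphic to
$I^k$ for some $k\geq 0$.
\end{lemma}

\begin{proof}
For a component $c$ of $H$, let $P(c)\subset I^c$ be the set of non-negative
labelings of $c$ satisfying \eqref{eq} at the vertices of $c$. Every vertex of
$\Gamma$ belongs to exactly one component, so
\begin{equation}\label{product}
P_H=\prod_c P(c).
\end{equation}
Each equation defining $P(c)$ has at most two unknowns. Therefore the label of
one edge determines the labels of its neighbors, and then of all edges of $c$.
A single coordinate thus embeds the compact convex set $P(c)$ in $\RR$, and
$P(c)$ is a point or a segment.
\end{proof}

\begin{theor}\label{npc}
The faces of $P$ contained in $L$ make $L$ a finite nonpositively curved cubed
complex. Consequently, every component of $L$ is aspherical and has a {\rm
CAT(0)} universal covering.
\end{theor}

\begin{proof}
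Parametrize these faces by unit cubes using Lemma \ref{cube}. An affine
bijection between unit cubes is an isometry, so we obtain a cubed complex. Its
cubes, being faces of a polytope, are embedded and meet in common faces. Hence
the links are simplicial.

Let $F_1,\dots,F_k$ be $1$-cubes containing a $0$-cube $a$, any two of which lie
in a cube. Put $H_i=\supp F_i$, so that all the sets $H_i\cup H_j$ are thin. We
claim that $H=H_1\cup\dots\cup H_k$ is thin. At any vertex $v$ of $\Gamma$ there
is an edge $e$ with $a(e)>0$, and $e$ belongs to every $H_i$. If $H$ had two
further edges $f\in H_i$ and $g\in H_j$ at $v$, then $H_i\cup H_j$ would have
the three edges $e,f,g$ at $v$, which is impossible. So $P_H$ is a cube of $L$
containing $F_1,\dots,F_k$, and the link of $a$ is flag.
\end{proof}

\subsection{Cycles and components}\label{cycles}
A {\it cycle} is a set $s\subset E$ which has one component and exactly two
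edges at each of its vertices. It is {\it even} if it splits into two {\it
halves}, each having exactly one edge at every vertex of $s$, and {\it odd}
otherwise. The splitting is unique because neighbors must lie in different
halves. Cycles without common vertices are {\it independent}.

\begin{lemma}\label{factors}
For a cube $F$ of $L$ and a component $c$ of $\supp F$, there are three
possibilities:

{\rm (i)} $c$ is a single edge and $P(c)$ consists of the labeling $1$;

{\rm (ii)} $c$ is an odd cycle and $P(c)$ consists of the constant labeling
$1/2$;

{\rm (iii)} $c$ is an even cycle and $P(c)$ is the segment joining its halves.
\end{lemma}

\begin{proof}
Take $\ell\in F$ with $\supp\ell=\supp F$. An edge labeled $1$ meets no other
edge of $\supp\ell$, while an edge with label in $(0,1)$ meets exactly one at
each of its vertices. Hence $c$ is a single edge or a cycle. If $c$ is a cycle,
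then a point of $P(c)$ has a pair of labels $\{t,1-t\}$ at each vertex of $c$.
By connectedness, this pair is the same at all vertices. If $t\neq 1/2$, then
the edges labeled $t$ and those labeled $1-t$ are halves of $c$. Conversely, the
halves of an even cycle $c$ belong to $P(c)$.
\end{proof}

\begin{theor}\label{components}
If $\D\neq\emptyset$, then $\D$ is the set of $0$-cubes of a component
$L_0=L_0(\Gamma)$ of $L$. Every component of $L$ is isomorphic, as a cubed
complex, to $L_0(\Gamma')$ for a subgraph $\Gamma'$ of $\Gamma$.
\end{theor}

Here $\Gamma'$ may be empty, in which case $L_0(\Gamma')$ is a point.

\begin{proof}
For $\ell\in L$, let $S(\ell)$ be the set of odd cycles among the components of
$\supp\ell$. By \eqref{product} and Lemma \ref{factors}, $S(\ell)$ is constant
on each closed cube. So each set $L_S=\{\ell\in L\,\vert\,S(\ell)=S\}$ is a
union of components of $L$. By the same lemma, the $0$-cubes of $L_\emptyset$
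are the cubes having only factors of type (i), that is, the dimer coverings. Any
$A,B\in\D$ lie in the cube $P_{A\cup B}$, since $A\cup B$ is thin. Thus
$L_\emptyset$, when non-empty, is a single component $L_0$.

Suppose that $L_S\neq\emptyset$. Form $\Gamma'$ by deleting the vertices of the
cycles in $S$ and all edges at these vertices. A labeling in $L_S$ equals $1/2$
on the cycles in $S$ and $0$ on the other deleted edges. So restriction to
$\Gamma'$ identifies $L_S$, cube by cube, with
$L_\emptyset(\Gamma')=L_0(\Gamma')$.
\end{proof}

\subsection{The cubes at a dimer covering}\label{gliding}
Let $A\in\D$. An even cycle $s$ is {\it $A$-alternating} if $A\cap s$ is a half
of $s$. Exchanging this half for the other one gives a dimer covering $sA$.

If a cube $F$ contains $A$, then Lemma \ref{factors} shows that
$\supp F=A\cup s_1\cup\dots\cup s_k$, where $s_1,\dots,s_k$ are pairwise
independent $A$-alternating cycles. Conversely, such a union is thin, its
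components being the $s_i$ and the remaining edges of $A$. Hence the $k$-cubes
containing $A$ correspond bijectively to such sets $\{s_1,\dots,s_k\}$. By
\eqref{product}, the cube consists of the points
\begin{equation}\label{param}
A+\sum_{i=1}^k x_i\,(s_iA-A),\qquad x_1,\dots,x_k\in I.
\end{equation}
These are the cubes of the dimer complex $X_\D$ of \cite{Tu1}, and \eqref{param}
is the evaluation map defined there. So our cubed structure on $L_0$ is the same
as Turaev's.

\section{The dimer group}\label{group}

In this section we fix a dimer covering $A_0\in\D$.

\subsection{The typing homomorphism}\label{typing}
Let $\A$ be the right-angled Artin group with a generator $g_s$ for each even
cycle $s$ and a relation $g_sg_t=g_tg_s$ for each pair of independent even
cycles. Choose a half in every even cycle. We say that the $1$-cube joining $A$
to $sA$ has {\it type} $s$, and direct it towards the end containing the chosen
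half of $s$. A path in the $1$-skeleton of $L_0$ then spells a word: a $1$-cube
of type $s$ contributes $g_s$ when traversed forwards and $g_s^{-1}$ when
traversed backwards. By Section \ref{gliding}, the boundary of a $2$-cube spells
a commutator of $g_s^{\pm1}$ and $g_t^{\pm1}$ with independent $s,t$. This
defines Turaev's {\it typing homomorphism} $\mu:\pi_1(L_0,A_0)\to\A$.

\begin{theor}\label{artin}
The homomorphism $\mu$ is injective.
\end{theor}

\begin{proof}
Lift the cubes and the types to the universal covering of $L_0$, and let $Y$ be
the set of its $0$-cubes. A point $y\in Y$ over $A\in\D$ lies on exactly one
$1$-cube of type $s$ if $s$ is $A$-alternating, and on none otherwise. So there
is an involution $\tau_s$ of $Y$ which exchanges the ends of every $1$-cube of
type $s$ and fixes all other points.

Let $s,t$ be independent even cycles, and let $y$ lie over $A$. If both cycles
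are $A$-alternating, lift the $2$-cube they span to a $2$-cube at $y$. Both
$y\tau_s\tau_t$ and $y\tau_t\tau_s$ are its corner opposite to $y$. If, say, $s$
is not $A$-alternating, then $\tau_s$ fixes both $y$ and $y\tau_t$, because
changing $A$ along $t$ does not change $A\cap s$. Again
$y\tau_s\tau_t=y\tau_t\tau_s$.

Thus $g_s\mapsto\tau_s$ defines a right action of $\A$ on $Y$. Let $\alpha$ be a
loop at $A_0$ in the $1$-skeleton, and let $y\in Y$ lie over $A_0$. By
construction, the lift of $\alpha$ starting at $y$ ends at $y\mu(\alpha)$. If
$\mu(\alpha)=1$, this lift is closed and $\alpha$ is null-homotopic.
\end{proof}

\subsection{Applications}
The other properties of the dimer group announced in \cite{Tu1} follow, as they
do there, from general theorems.

\begin{corol}
The fundamental group of any component of $L$ embeds in a finitely generated
right-angled Artin group and in some $SL_n(\ZZ)$. It is biorderable,
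torsion-free, residually nilpotent, residually finite, and biautomatic. Its word
and conjugacy problems are solvable, and it satisfies the Tits alternative.
\end{corol}

\begin{proof}
Theorems \ref{components} and \ref{artin} give the first embedding. A finitely
generated right-angled Artin group is biorderable \cite{DT}, hence torsion-free.
It is residually nilpotent \cite{DK}, and it embeds in some $SL_n(\ZZ)$
\cite{HsW}, hence is residually finite. These properties pass to subgroups. The
fundamental group of a finite connected nonpositively curved cubed complex is
biautomatic, with solvable word and conjugacy problems \cite{NR}. Each of its
subgroups contains a free group of rank $2$ or is virtually finitely generated
abelian \cite{SW}. Theorem \ref{npc} completes the proof.
\end{proof}

\subsection{Generators and relations}
A triple $A,B,C\in\D$ is {\it flat} if, at every vertex of $\Gamma$, at least
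two of these coverings use the same edge. Equivalently, $A\cup B\cup C$ is thin.

We use the classical edge-path theorem \cite[Sections 3.6, 3.7]{Sp}. The
fundamental groupoid of a simplicial complex, based at the set of vertices, has
a generator $z_{A,B}$ for each ordered pair of vertices lying in a simplex. Its
defining relations are $z_{A,C}=z_{A,B}\,z_{B,C}$ for the triples lying in a
simplex; repeated vertices are allowed in both cases. For a connected complex,
one gets the fundamental group by reading this as a group presentation and
killing the edges of a maximal tree.

\begin{theor}\label{presentation}
The groupoid $\pi_1(L_0,\D)$ has generators $z_{A,B}:A\to B$, where $A,B\in\D$,
and defining relations $z_{A,C}=z_{A,B}\,z_{B,C}$ for all flat triples $A,B,C$.
The group $\pi_1(L_0,A_0)$ has generators $y_{A,B}$, where $A,B\in\D$, and
defining relations
$$y_{A,C}=y_{A,B}\,y_{B,C}\quad(A,B,C\text{ flat}),\qquad y_{A_0,A}=1\quad(A\in\D).$$
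\end{theor}

\begin{proof}
Let $\Delta$ be the simplex with vertex set $\D$, and let $p:\Delta\to P$ be the
affine map sending each vertex $A$ to the labeling $A$. The support of
$p(\lambda)$ is the union of the coverings having positive weight in $\lambda$.
So $K=p^{-1}(L)$ is the subcomplex of $\Delta$ whose simplices are the sets of
coverings with thin union. Every pair of coverings lies in a simplex of $K$, and
a triple does so exactly when it is flat. In particular, $K$ is connected and
$p(K)\subset L_0$. The edge-path theorem, applied with the tree formed by all
edges of $K$ at $A_0$, gives the stated presentations for $K$.

It remains to show that $p:K\to L_0$ is a homotopy equivalence relative to $\D$.
On a cube $Q\cong I^k$ of $L_0$, a map which is affine in each coordinate
separately is determined by its values at the corners. These values can be
prescribed arbitrarily, and all other values are convex combinations of them.
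Let $\sigma_Q:Q\to\Delta$ be the map of this kind sending each corner $A$ to the
vertex $A$. By uniqueness, $p\sigma_Q=\id$ and the maps $\sigma_Q$ agree on
common faces. They therefore define a continuous section $\sigma:L_0\to K$ of
$p$. For $\lambda\in K$, the segment from $\lambda$ to $\sigma p(\lambda)$ lies
in the convex set $p^{-1}(p(\lambda))\subset K$. These segments give a homotopy
from $\id_K$ to $\sigma p$ fixing $\D$.
\end{proof}

The proof shows that $z_{A,B}$ is represented by the straight segment from $A$
to $B$, and $y_{A,B}$ by the closed polygonal path $A_0,A,B,A_0$.

\section{Extension to hypergraphs}\label{extension}

\subsection{Finite hypergraphs}
In a {\it hypergraph}, each edge is incident to an arbitrary non-empty set of
vertices. We have never used that an edge has exactly two vertices. So all
definitions, statements, and proofs of Sections \ref{space} and \ref{group} hold
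for finite hypergraphs. It is even enough that $E$ be finite, since there are
then only finitely many distinct equations \eqref{eq}.

\subsection{Infinite graphs and hypergraphs}
For infinite $\Gamma$, the complex $X_\D$ of \cite{Tu1} is glued from the cubes
\eqref{param}, where all the cycles are finite. It is again nonpositively
curved. Indeed, let $A\in\D$, and let $\Gamma'$ be the union of finitely many
$A$-alternating cycles. The edges of $A$ in $\Gamma'$ form a dimer covering $A'$
of $\Gamma'$. By Section \ref{gliding}, the part of the link of $A$ spanned by
the cycles lying in $\Gamma'$ is the link of $A'$ in $L_0(\Gamma')$. This is a
flag simplicial complex by Theorem \ref{npc}. Any finite set of vertices of the
link of $A$ lies in such a part, so the whole link is simplicial and flag.

\subsection{Remark}
Theorem \ref{npc} does not depend on the coefficients in \eqref{eq}. Let $M$ be
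any real matrix and $b$ any real vector such that $P=\{x\geq0\,\vert\,Mx=b\}$ is
bounded. Then the points of $P$ at which each row of $Mx$ has at most two
non-zero terms form a nonpositively curved cubed complex.

To see this, treat rows as vertices and columns as edges, with $e$ incident to
$v$ when $M_{v,e}\neq0$. The proof of Lemma \ref{cube} still applies: an
equation at a vertex not met by $H$ imposes no condition, since
$P_H\neq\emptyset$. In the proof of Theorem \ref{npc} there is one new case, in
which $\supp a$ has no edge at $v$. Then $b_v=0$, so each $H_i$ has either no
edge or a pair of edges at $v$. These pairs coincide because the sets
$H_i\cup H_j$ are thin. So $H$ again has at most two edges at $v$.

\begin{thebibliography}{HsW}

\bibitem[AG]{AG} A. Abrams, R. Ghrist, \emph{State complexes for metamorphic
robots.} Internat. J. Robotics Res. 23 (2004), 811--826.

\bibitem[Ba]{Ba} M. L. Balinski, \emph{Integer programming: methods, uses,
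computation.} Management Sci. 12 (1965), 253--313.

\bibitem[BH]{BH} M. R. Bridson, A. Haefliger, \emph{Metric spaces of
non-positive curvature.} Springer, Berlin, 1999.

\bibitem[BG]{BG} R. A. Brualdi, P. M. Gibson, \emph{Convex polyhedra of doubly
stochastic matrices. I. Applications of the permanent function.} J. Combin.
Theory Ser. A 22 (1977), 194--230.

\bibitem[CW]{CW} J. Crisp, B. Wiest, \emph{Embeddings of graph braid and surface
groups in right-angled Artin groups and braid groups.} Algebr. Geom. Topol. 4
(2004), 439--472.

\bibitem[DK]{DK} G. Duchamp, D. Krob, \emph{The lower central series of the free
partially commutative group.} Semigroup Forum 45 (1992), 385--394.

\bibitem[DT]{DT} G. Duchamp, J.-Y. Thibon, \emph{Simple orderings for free
partially commutative groups.} Internat. J. Algebra Comput. 2 (1992), 351--355.

\bibitem[GP]{GP} R. Ghrist, V. Peterson, \emph{The geometry and topology of
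reconfiguration.} Adv. in Appl. Math. 38 (2007), 302--323.

\bibitem[HW]{HW} F. Haglund, D. T. Wise, \emph{Special cube complexes.} Geom.
Funct. Anal. 17 (2008), 1551--1620.

\bibitem[HsW]{HsW} T. Hsu, D. T. Wise, \emph{On linear and residual properties
of graph products.} Michigan Math. J. 46 (1999), 251--259.

\bibitem[Mi]{Mi} M. Mihail, \emph{On the expansion of combinatorial polytopes.}
Lecture Notes in Comput. Sci. 629, Springer, Berlin, 1992, 37--49.

\bibitem[NR]{NR} G. A. Niblo, L. D. Reeves, \emph{The geometry of cube complexes
and the complexity of their fundamental groups.} Topology 37 (1998), 621--633.

\bibitem[Os]{Os} D. Osajda, \emph{A construction of hyperbolic Coxeter groups.}
Comment. Math. Helv. 88 (2013), 353--367.

\bibitem[SW]{SW} M. Sageev, D. T. Wise, \emph{The Tits alternative for CAT(0)
cubical complexes.} Bull. London Math. Soc. 37 (2005), 706--710.

\bibitem[Sp]{Sp} E. H. Spanier, \emph{Algebraic topology.} McGraw-Hill, New
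York, 1966.

\bibitem[Tu1]{Tu1} V. Turaev, \emph{Dimer spaces and gliding systems.}
arXiv:1211.3975.

\bibitem[Tu2]{Tu2} V. Turaev, \emph{Matching groups and gliding systems.}
arXiv:1401.3282.

\bibitem[Vo]{Vo} T. Voigt, \emph{Edge expansion of cubical complexes.}
arXiv:math/0506478.

\bibitem[vdW]{vdW} B. L. van der Waerden, \emph{Free products of groups.} Amer.
J. Math. 70 (1948), 527--528.

\bibitem[WK]{WK} G. Wang, K. Kang, \emph{A proof of the Tratnik--Ye medianity
conjecture of resonance graphs on surfaces.} arXiv:2609.12009.

\end{thebibliography}

\end{document}
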